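\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\def\Aut{{\rm Aut}}
\def\Inn{{\rm Inn}}
\def\Out{{\rm Out}}
\def\Hom{{\rm Hom}}
\def\diag{{\rm diag}}
\def\Aa{{\mathcal A}}
\def\Ee{{\mathcal E}}
\def\Ff{{\mathcal F}}
\def\Uu{{\mathcal U}}
\def\ZZ{{\mathbb Z}}
\def\bG{{\mathbf G}}
\def\bT{{\mathbf T}}

\begin{document}

\title[A subgroup normal in all fusion systems]{A subgroup normal in all fusion systems and a problem of Goldschmidt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldschmidt proved that a nonabelian Sylow $2$-subgroup of class $n$ in a finite simple group has exponent at most $2^{n(n-1)}$, and he asked for the best possible bound. We show that every finite $p$-group $S$ of class $n$ has a characteristic subgroup $W(S)$ which is normal in every saturated fusion system on $S$, and for which $S/W(S)$ has exponent at most $p^k$ with $k=n/(p-1)+\log_pn+O(1)$. The leading term is best possible for every prime. The construction follows Stellmacher's method and does not use the classification of finite simple groups. Using the classification, we show that the exact answer to Goldschmidt's question is $2^n$.
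\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}%%
%%%%%%%%%%%%%%%%%%%%%%%%

Glauberman's $ZJ$-theorem \cite{gl68} and Stellmacher's analogue for the prime $2$ \cite{st96} attach to a nontrivial finite $p$-group $S$ a nontrivial characteristic subgroup which is normal in all suitable $Qd(p)$-free groups with Sylow subgroup $S$. Kessar and Linckelmann \cite{kl08}, for $p$ odd, and Onofrei and Stancu \cite{os09}, for $p=2$, showed that such a subgroup is normal in every $Qd(p)$-free fusion system on $S$. Throughout this paper, fusion systems are saturated.

A theorem of Goldschmidt shows that the restriction on the ambient group can be traded for a condition on $S$ alone. In a simple group, the exponent of $S$ cannot be large compared with its nilpotency class.

\medskip
\noindent{\it Theorem (Goldschmidt \cite{go69}): Let $S$ be a Sylow $2$-subgroup of a finite simple group, of class $n\ge 2$. Then $Z(S)$ has exponent at most $2^{n-1}$, and hence $S$ has exponent at most $2^{n(n-1)}$.}
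\medskip

The first bound is attained. In Problem 4.24(a) of the Kourovka Notebook \cite{kou}, Goldschmidt remarks that the second one should be far too large and asks for the best possible bound.

Lynd and Park \cite{lp10} extended the theorem to fusion systems and to all primes. They proved that if $\Ff$ is a fusion system on a $p$-group $S$ of class $n\le r(p-1)+1$, and $O_p(\Ff)=1$, then $Z(S)$ has exponent at most $p^r$. It follows that $S$ has exponent at most $p^{rn}$. In both results the power of $p$ is quadratic in $n$, and we know of no later improvement.

For $n\ge2$ put
$$
k(n,p)=\begin{cases}
\left\lceil \dfrac{n-1}{p-1}\right\rceil+\lceil\log_pn\rceil & \text{if $p$ is odd,}\\[2ex]
\ n+\lceil\log_2n\rceil+1 & \text{if $p=2$.}
\end{cases}
$$
Our main result gives a linear bound. It assumes nothing about $O_p(\Ff)$, and one subgroup serves for all fusion systems on $S$.

\begin{thm}\label{main}
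Let $S$ be a finite $p$-group of class at most $n$, where $n\ge2$. Then $S$ has a characteristic subgroup $W(S)$ such that
\begin{itemize}
\item[(a)] $S/W(S)$ has exponent at most $p^{k(n,p)}$;
\item[(b)] $\Ff=N_\Ff(W(S))$ for every fusion system $\Ff$ on $S$.
\end{itemize}
In particular, if $O_p(\Ff)=1$ for some fusion system $\Ff$ on $S$, then $S$ has exponent at most $p^{k(n,p)}$.
\end{thm}

Thus, once the exponent of $S$ exceeds $p^{k(n,p)}$, the subgroup $W(S)$ is nontrivial and $N_G(W(S))$ controls fusion in every finite group $G$ with Sylow $p$-subgroup $S$. The next result shows that the leading term of $k(n,p)$ is correct, and that Theorem \ref{main} is sharp for $3\le n\le p$.

\begin{thm}\label{sharp}
Let $p$ be a prime.
\begin{itemize}
\item[(a)] For $n\ge p$ there is a fusion system $\Ff$ with $O_p(\Ff)=1$ on a $p$-group of class at most $n$ and exponent $p^{\lceil n/(p-1)\rceil}$.
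\item[(b)] For $3\le n\le p$, the value $k(n,p)=2$ in Theorem \ref{main} cannot be lowered.
\end{itemize}
\end{thm}

These two theorems do not depend on the classification of finite simple groups. With the classification, the logarithmic term can be removed for simple groups at the prime $2$. This answers Goldschmidt's question exactly.

\begin{thm}\label{simple}
Let $S$ be a Sylow $2$-subgroup of a finite simple group, of class $n\ge2$. Then $S$ has exponent at most $2^n$. This bound is attained for every $n\ge 2$.
\end{thm}

For arbitrary fusion systems with $O_p(\Ff)=1$ we do not obtain the exact bound. Theorems \ref{main} and \ref{sharp}(a) leave a gap of about $\log_pn$ in the power of $p$.

The construction of $W(S)$ is modelled on Stellmacher's \cite{st92,st96}, in the form given to it for fusion systems in \cite[Section 4]{os09}. There one starts with $\Omega_1(Z(S))$ and closes it under all $Qd(p)$-free systems in which the Thompson subgroup $J(S)$ is normal. The resulting subgroup turns out to be normal in the remaining $Qd(p)$-free systems as well. We start instead with the subgroup generated by the $p^{k(n,p)}$-th powers. The part of $J(S)$ is played by a subgroup $Q$ built from the elements of order at most $p$, or at most $4$ if $p=2$. Commutator estimates then take the place of the $Qd(p)$-free hypothesis.

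Section 2 fixes our conventions on fusion systems. Section 3 contains a criterion for normality and the two commutator estimates. We construct $W(S)$ in Section 4 and prove the theorems in Section 5. The results from group theory that we quote are stated in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background on Fusion Systems}%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We refer to \cite[Part I]{ako} for the definition of a saturated fusion system and for the facts recalled here. If $S$ is a Sylow $p$-subgroup of a finite group $G$, then $\Ff_S(G)$ denotes the fusion system given by conjugation in $G$. Conjugation by an element $x$ is written $c_x$.

Let $\Ff$ be a fusion system on a finite $p$-group $S$. A subgroup $E$ of $S$ is
\begin{itemize}
\item[(i)] {\it fully $\Ff$-normalized} if $|N_S(E)|\ge|N_S(\varphi(E))|$ for all $\varphi\in\Hom_\Ff(E,S)$;
\item[(ii)] {\it $\Ff$-centric} if $C_S(\varphi(E))\le\varphi(E)$ for all $\varphi\in\Hom_\Ff(E,S)$;
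\item[(iii)] {\it $\Ff$-radical} if $O_p(\Aut_\Ff(E))=\Inn(E)$.
\end{itemize}
We write $\Ff^{frc}$ for the set of subgroups with all three properties. It contains $S$.

Saturation is used through the following two properties of a fully $\Ff$-normalized subgroup $E$.
\begin{itemize}
\item[(S1)] $\Aut_S(E)$ is a Sylow $p$-subgroup of $\Aut_\Ff(E)$.
\item[(S2)] If $E\le E_1\le N_S(E)$ and $\varphi\in\Aut_\Ff(E)$ normalizes $\Aut_{E_1}(E)$, then $\varphi$ extends to a morphism in $\Hom_\Ff(E_1,S)$.
\end{itemize}

Let $W\trianglelefteq S$. The {\it normalizer} $N_\Ff(W)$ consists of those morphisms $P\to S$ in $\Ff$ which extend to a morphism $PW\to S$ in $\Ff$ carrying $W$ onto itself. By a theorem of Puig it is a fusion system on $S$, and clearly $\Aut_{N_\Ff(W)}(W)=\Aut_\Ff(W)$. We call $W$ {\it normal in} $\Ff$ if $\Ff=N_\Ff(W)$, and $O_p(\Ff)$ is the largest subgroup with this property.

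A subgroup $W$ which is normal in $\Ff$ is {\it strongly closed}, that is, it contains every $\Ff$-conjugate of each of its elements. Its characteristic subgroups are again normal in $\Ff$.

We need Alperin's fusion theorem in the following form.

\begin{thm}[{\cite[Theorem A.10]{blo}}]\label{alperin}
Every morphism in $\Ff$ is a composite of restrictions of $\Ff$-automorphisms of members of $\Ff^{frc}$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further results on fusion systems and $p$-groups}%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first two statements are standard consequences of saturation. We prove them in the form in which they will be applied.

\begin{lem}\label{contain}
Let $\Ff$ be a fusion system on $S$, let $E\in\Ff^{frc}$ and let $N\trianglelefteq S$.
\begin{itemize}
\item[(a)] If $N\not\le E$, then $N\cap N_S(E)\not\le E$.
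\item[(b)] If some normal $p$-subgroup of $\Aut_\Ff(E)$ contains $c_x$ for all $x\in N\cap N_S(E)$, then $N\le E$.
\end{itemize}
\end{lem}

\begin{proof}
(a) As $E$ is a proper subgroup of the $p$-group $NE$, it is properly contained in $N_{NE}(E)=(N\cap N_S(E))E$.

(b) Let $x\in N\cap N_S(E)$. Since $E$ is $\Ff$-radical, $c_x\in\Inn(E)$. Since $E$ is $\Ff$-centric, $x\in EC_S(E)=E$. Now apply (a).
\end{proof}

\begin{prop}\label{criterion}
Let $\Ff$ be a fusion system on $S$ and let $W\trianglelefteq S$. Suppose that every $E\in\Ff^{frc}$ contains $W$ and satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $W$ is invariant under $\Aut_\Ff(E)$;
\item[(b)] $W$ is invariant under a normal subgroup of $\Aut_\Ff(E)$ which contains $c_u$ for some $u\in N_S(E)\setminus E$.
\end{itemize}
Then $\Ff=N_\Ff(W)$.
\end{prop}

\begin{proof}
By Theorem \ref{alperin} it suffices to show that (a) holds for every $E\in\Ff^{frc}$. We use downward induction on $|E|$. Put $\Gamma=\Aut_\Ff(E)$ and suppose that $\Delta\trianglelefteq\Gamma$ is as in (b). Since $W\trianglelefteq S$, we may assume that $\Delta$ contains $\Inn(E)$.

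Let $E_1=\{x\in N_S(E)\mid c_x\in\Delta\}$. Then $E<E_1$, and by (S1) the group $\Aut_{E_1}(E)=\Delta\cap\Aut_S(E)$ is a Sylow $p$-subgroup of $\Delta$. The Frattini argument gives
$$\Gamma=\Delta\, N_\Gamma(\Aut_{E_1}(E)).$$
By (S2), an element $\varphi$ of the second factor extends to $E_1$. By Theorem \ref{alperin}, this extension is a composite of restrictions of automorphisms of members of $\Ff^{frc}$ of order at least $|E_1|$. Each of these automorphisms leaves $W$ invariant, by induction. Hence $\varphi(W)=W$, and (a) follows.
\end{proof}

We turn to $p$-groups. Commutators are $[x,y]=x^{-1}y^{-1}xy$, and $\gamma_i(P)$ is the $i$-th term of the lower central series of $P$. The subgroup generated by the $p^h$-th powers in $P$ is $\mho^h(P)$. Put
$$e=1\ \text{ if $p$ is odd},\qquad e=2\ \text{ if $p=2$},$$
and let $\Omega(P)$ be the subgroup generated by the elements of order at most $p^e$.

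Write $v$ for the $p$-adic valuation. We shall use the elementary facts
\begin{equation}\label{val}
v\left(\binom{p^h}{l}\right)=h-v(l),\qquad l-1\ge(p-1)\,v(l)\qquad(1\le l\le p^h).
\end{equation}

Estimates of the following kind are well known; compare Magidin \cite{ma05}.

\begin{lem}\label{small}
Let $H=\langle g,x\rangle$ be a finite $p$-group of class at most $n$, where $n\ge2$, and suppose that $g^{p^e}=1$. For $2\le i\le n$ put
$$f(i)=e+\left\lfloor\frac{n-i}{p-1}\right\rfloor.$$
Then $\gamma_i(H)$ has exponent dividing $p^{f(i)}$, and $x^{p^{f(2)}}$ commutes with $g$.
\end{lem}

\begin{proof}
We prove the first assertion by induction on $n$ and, for fixed $n$, by downward induction on $i$. Put $q=p^{f(i)}$. We first observe that
\begin{equation}\label{kill}
c^{\binom ql}=1\quad\text{whenever $2\le l\le q$ and $c\in\gamma_{i+l-1}(H)$.}
\end{equation}
This is clear if $i+l-1>n$. Otherwise \eqref{val} gives
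$$f(i+l-1)\le f(i)-v(l)=v\left(\binom ql\right),$$
and \eqref{kill} follows by downward induction.

By \eqref{kill} and Theorem \ref{hall}(a), the map $y\mapsto y^q$ is a homomorphism on $\gamma_i(H)$. This group is generated by commutators $[s,w]$ with $s\in H$, where $w=g$ if $i=2$ and $w\in\gamma_{i-1}(H)$ if $i>2$. If $i=2$, then $w^q=1$. If $i>2$, induction applied to $H/\gamma_n(H)$ shows that $w^q\in\gamma_n(H)\le Z(H)$. In both cases Theorem \ref{hall}(b) gives
$$1=[s,w^q]=[s,w]^q\prod_{l=2}^qc_l^{\binom ql},\qquad c_l\in\gamma_l(\langle[s,w],w\rangle)\le\gamma_{i+l-1}(H).$$
Hence $[s,w]^q=1$ by \eqref{kill}, which proves the first assertion.

Now take $i=2$. Theorem \ref{hall}(b) and \eqref{kill} give $[g,x^q]=[g,x]^q=1$.
\end{proof}

\begin{lem}\label{powers}
Let $S$ be a finite $p$-group of class at most $n$, where $n\ge 2$, and put $b=\lceil\log_pn\rceil+e-1$. Then $[M,\mho^b(S)]\le\mho^e(M)$ for every $M\trianglelefteq S$.
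\end{lem}

\begin{proof}
Let $s\in M$, $x\in S$ and $q=p^b$. By Theorem \ref{hall}(b), $[s,x^q]$ is a product of elements $c_l^{\binom ql}$ with $1\le l\le q$ and $c_l\in M\cap\gamma_{l+1}(S)$. If $l\ge n$, then $c_l=1$. If $l<n$, then $v(l)\le\lceil\log_pn\rceil-1$, so $p^e$ divides $\binom ql$ by \eqref{val}. Thus every $x^q$ centralizes $M/\mho^e(M)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A characteristic subgroup of $S$}\label{charsg}%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $S$ is a finite $p$-group of class at most $n$, where $n\ge2$ is fixed. Put
$$m=e+\left\lfloor\frac{n-2}{p-1}\right\rfloor,\qquad b=\lceil\log_pn\rceil+e-1,\qquad k=m+b.$$
Then $k=k(n,p)$.

\subsection{The group $Q$}
Consider the characteristic subgroups
$$C=C_S(\Omega(S)),\qquad Q=C_S\bigl(\Omega(S)/\Phi(\Omega(S))\bigr).$$
Both $C$ and $\Omega(S)$ lie in $Q$. Hence $\Omega(Q)=\Omega(S)$, and $C=C_Q(\Omega(Q))$ is characteristic in $Q$. Lemma \ref{small}, and Lemma \ref{powers} with $M=\Omega(S)$, give
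\begin{equation}\label{inside}
\mho^m(S)\le C,\qquad\mho^b(S)\le Q.
\end{equation}

\subsection{The group $W(S)$}
Let $\Uu$ be the set of all fusion systems on $S$ in which $Q$ is normal, and put
$$\Aa=\langle\Aut_\Ee(Q)\mid\Ee\in\Uu\rangle\le\Aut(Q).$$
The set $\Uu$ contains $\Ff_S(S)$, so every $\Aa$-invariant subgroup of $Q$ is normal in $S$. If $\Ff$ is any fusion system on $S$, then $N_\Ff(Q)\in\Uu$, and therefore
\begin{equation}\label{autQ}
\Aut_\Ff(Q)\le\Aa.
\end{equation}

\begin{dfn}
We define
$$W(S)=\langle\alpha(\mho^k(S))\mid\alpha\in\Aa\rangle,\qquad K=\langle\alpha(\mho^b(S))\mid\alpha\in\Aa\rangle.$$
\end{dfn}

The definition makes sense by \eqref{inside}. An automorphism of $S$ transports a member of $\Uu$ to another member of $\Uu$, so its restriction to $Q$ normalizes $\Aa$. Thus $W(S)$ and $K$ are characteristic in $S$.

The next lemma records what survives the passage to these closures. The generators of $W(S)$ are still high powers, in two different ways, and the elements of small order in $K$ are central in $K$.

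\begin{lem}\label{closure}
The following hold.
\begin{itemize}
\item[(a)] $W(S)\le\mho^b(C)$ and $W(S)\le\mho^m(K)$.
\item[(b)] $\Omega(K)\le Z(K)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The group $W(S)$ is generated by the elements $\alpha(x^{p^k})$ with $x\in S$ and $\alpha\in\Aa$. By \eqref{inside}, $\alpha$ is defined on $x^{p^m}$ and on $x^{p^b}$, and
$$\alpha(x^{p^k})=\alpha(x^{p^m})^{p^b}=\alpha(x^{p^b})^{p^m}.$$
Here $\alpha(x^{p^m})\in C$, because $C$ is characteristic in $Q$, and $\alpha(x^{p^b})\in K$.

(b) The group $N=\Omega(K)$ is $\Aa$-invariant, hence normal in $S$. The centralizer in $Q$ of $N/\mho^e(N)$ is $\Aa$-invariant, and it contains $\mho^b(S)$ by Lemma \ref{powers}. It therefore contains $K$, so
$$[N,K]\le\mho^e(N).$$
In particular $N$ is powerful. As $N$ is generated by elements of order at most $p^e$, Theorem \ref{powerful} gives $\mho^e(N)=1$. Hence $[N,K]=1$.
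\end{proof}

\begin{rem}
Every subgroup which contains $\mho^k(S)$ and is strongly closed in all members of $\Uu$ contains $W(S)$. So Theorem \ref{main} identifies $W(S)$ as the smallest subgroup containing $\mho^k(S)$ that is normal in every fusion system on $S$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the Theorems}%%%
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{main}}
We keep the notation of Section \ref{charsg} and write $W=W(S)$. Part (a) holds because $\mho^k(S)\le W$. For part (b), let $\Ff$ be a fusion system on $S$, let $E\in\Ff^{frc}$ and put $\Gamma=\Aut_\Ff(E)$. We verify the hypotheses of Proposition \ref{criterion} in four steps.

{\it Step 1: We have $W\le\mho^b(E)$.}

By Theorem \ref{coprime}(a), $C_\Gamma(\Omega(E))$ is a normal $p$-subgroup of $\Gamma$. Since $\Omega(E)\le\Omega(S)$, it contains $c_x$ for every $x\in C\cap N_S(E)$. Lemma \ref{contain}(b) gives $C\le E$. Hence $W\le\mho^b(C)\le\mho^b(E)$ by Lemma \ref{closure}(a).

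{\it Step 2: If $\Omega(S)\le E$, then $W$ is $\Gamma$-invariant.}

In this case $\Omega(E)=\Omega(S)$. By both parts of Theorem \ref{coprime}, the centralizer in $\Gamma$ of $\Omega(E)/\Phi(\Omega(E))$ is a normal $p$-subgroup of $\Gamma$. It contains $c_x$ for every $x\in Q\cap N_S(E)$, so $Q\le E$ by Lemma \ref{contain}(b). Consequently
$$Q=C_E\bigl(\Omega(E)/\Phi(\Omega(E))\bigr)$$
is characteristic in $E$. By \eqref{autQ}, the elements of $\Gamma$ restrict on $Q$ to elements of $\Aa$. They therefore leave $W$ invariant.

From now on assume that $\Omega(S)\not\le E$. Put
$$V=\langle\varphi(W)\mid\varphi\in\Gamma\rangle,\qquad\Delta=C_\Gamma(\Omega(V)).$$
Then $V$ is $\Gamma$-invariant and $\Delta\trianglelefteq\Gamma$.

{\it Step 3: The subgroup $W$ is $\Delta$-invariant.}

By Theorem \ref{coprime}(a), every $p'$-element of $\Delta$ centralizes $V$. So $O^p(\Delta)$ centralizes $W$. By (S1) we have $\Delta=O^p(\Delta)(\Delta\cap\Aut_S(E))$. The second factor leaves $W$ invariant, since $W\trianglelefteq S$.

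{\it Step 4: The group $\Delta$ contains $c_u$ for some $u\in N_S(E)\setminus E$.}

Suppose first that $K\not\le E$. By Lemma \ref{contain}(a) there is an element $u\in K\cap N_S(E)$ outside $E$. As $\mho^b(E)$ is $\Gamma$-invariant, Step 1 gives
$$V\le\mho^b(E)\le\mho^b(S)\le K.$$
Thus $\Omega(V)\le\Omega(K)\le Z(K)$ by Lemma \ref{closure}(b), and $c_u\in\Delta$.

Suppose next that $K\le E$. Then $W\le\mho^m(K)\le\mho^m(E)$ by Lemma \ref{closure}(a). As $\mho^m(E)$ is $\Gamma$-invariant, \eqref{inside} gives
$$V\le\mho^m(E)\le\mho^m(S)\le C.$$
So $\Omega(S)$ centralizes $V$. By Lemma \ref{contain}(a) there is an element $u\in\Omega(S)\cap N_S(E)$ outside $E$, and again $c_u\in\Delta$.

We have shown that $E$ contains $W$ and satisfies one of the two conditions of Proposition \ref{criterion}. Hence $\Ff=N_\Ff(W)$. \qed

\begin{rem}\label{free}
Let $G$ be simple with Sylow $2$-subgroup $S$ of class $n\ge2$. If $W(S)\ne1$, then $Z(W(S))$ is a nontrivial strongly closed abelian subgroup. By Goldschmidt's theorem \cite{go74}, $G$ is then $Sz(2^a)$ or $PSU_3(2^a)$, and $S$ has exponent $4$. So the bound $2^{n+\lceil\log_2n\rceil+1}$ for simple groups follows from Theorem \ref{main} without the classification.
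\end{rem}

\subsection*{Proof of Theorem \ref{sharp}}
(a) Let $p=2$. Choose a prime $q$ such that $2^{n+1}$ is the $2$-part of $q-1$. A Sylow $2$-subgroup $S$ of $G=PSL_2(q)$ is dihedral of order $2^{n+1}$, so it has class $n$ and exponent $2^n$. The involutions of $S$ are conjugate in $G$ and generate $S$. Hence no nontrivial abelian subgroup of $S$ is strongly closed, and $O_2(\Ff_S(G))=1$.

Let $p$ be odd, and put $r=\lfloor(n-1)/(p-1)\rfloor\ge1$. Choose a prime $q$ such that $p^r$ is the $p$-part of $q-1$, and let $G=SL_{p+1}(q)$. The diagonal $p$-elements of $G$ and the permutation matrix $\tau$ of the cycle $(1\,2\,\cdots\,p)$ generate a Sylow $p$-subgroup $S\cong C_{p^r}\wr C_p$. It has class $r(p-1)+1\le n$ by \cite{li62}. Its exponent is $p^{r+1}$, and $r+1=\lceil n/(p-1)\rceil$.

Suppose that $Y=Z(O_p(\Ff_S(G)))$ is nontrivial. As $Z(S)$ is cyclic, $Y$ contains $\diag(\omega,\dots,\omega,1)$, where $\omega$ has order $p$. Since $Y$ is strongly closed, we may permute the entries and multiply. We find that $Y$ contains all diagonal elements of order $p$ in $G$. One of these is $\diag(1,\omega,\dots,\omega^{p-1},1)$, which is conjugate to $\tau$ in $G$. So $\tau\in Y$. But $\tau$ does not commute with $\diag(\omega,\omega^{-1},1,\dots,1)\in Y$, a contradiction.

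(b) For $n=p$ the assertion follows from (a), so we may assume that $p\ge5$. Let $S_1$ be the group of upper unitriangular matrices in $SL_3(p)$. Let $L=SL_2(\ZZ/p^2)$, let $A$ be the kernel of reduction modulo $p$, and put
$$u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad S_2=A\langle u\rangle.$$
Then $S_2$ is a Sylow $p$-subgroup of $L$. The group $A$ is the irreducible adjoint module for $SL_2(p)$. The element $u$ acts on it with one Jordan block of size $3$, and $1\ne u^p\in[A,u]$. So $S=S_1\times S_2$ has class $3$, and $S_2/[A,u]$ is elementary abelian of order $p^2$.

Choose a homomorphism $\chi:S_2\to Z(S_1)$ which is nontrivial on $A$, and define $\sigma\in\Aut(S)$ by $\sigma(s_1,s_2)=(s_1\chi(s_2),s_2)$. It fixes $u^p$.

Suppose that $W\ge\mho^1(S)$ is normal in every fusion system on $S$. Then $u^p\in W$. Strong closure in $\Ff_S(S_1\times L)$ gives $A\le W$. Strong closure in the system obtained from this one by transport along $\sigma$ gives $\sigma(A)\le W$. Hence $Z(S_1)\le W$.

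Now consider $\Ff=\Ff_S(SL_3(p)\times S_2)$. All transvections in $S_1$ are $\Ff$-conjugate, and they generate $S_1$. Thus $S_1\le W$. The group $Z(W)$ is strongly closed in $\Ff$ and contains $Z(S_1)$, so the same argument gives $S_1\le Z(W)$. This is impossible, as $S_1$ is nonabelian. \qed

\subsection*{Proof of Theorem \ref{simple}}
The groups $PSL_2(q)$ in the preceding proof attain the bound. To prove the bound, let $G$ be simple with Sylow $2$-subgroup $S$ of class $n\ge2$. We go through the classification, using the tests of Lemma \ref{tests}.

{\it Case 1: $G$ is alternating.}

A nontrivial $2$-element of $G$ commutes with an odd permutation, namely with one of its nontrivial cycles. It is therefore conjugate in $G$ to its inverse, and Lemma \ref{tests}(b) applies.

{\it Case 2: $G$ is of Lie type in characteristic $2$.}

The groups $Sp_4(2)'\cong A_6$, $G_2(2)'\cong PSU_3(3)$ and ${}^2F_4(2)'$ are treated in the other cases. For the remaining groups, $S$ is generated by root subgroups. Each of these is elementary abelian, or isomorphic to a Sylow $2$-subgroup of $SU_3(q)$, or isomorphic to a Sylow $2$-subgroup of $Sz(q)$ with $q\ge8$; see \cite[Sections 2.3, 2.4]{gls3}. All these groups have elementary abelian commutator quotient. So $S/[S,S]$ is elementary abelian, and Lemma \ref{tests}(a) applies.

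{\it Case 3: $G$ is of Lie type in odd characteristic.}

Write $G=\bG^F/Z$, where $\bG$ is a simply connected simple algebraic group, $F$ is a Steinberg endomorphism and $Z=Z(\bG^F)$. Let $\mathsf W$ be the Weyl group. Every $2$-element of $G$ is the image of a $2$-element $x\in\bG^F$, and $x$ is semisimple.

If $-1\in\mathsf W$, then $x$ is conjugate to $x^{-1}$ in $\bG$, and hence in $\bG^F$ by Theorem \ref{lang}. (This observation appears in \cite{tz05}.) Then Lemma \ref{tests}(b) applies.

So we may assume that $\bG$ has type $A_l$ with $l\ge2$, type $D_l$ with $l\ge5$ odd, or type $E_6$. In these types the graph automorphism acts on the root lattice as an element of $-\mathsf W$. Hence there are an odd prime power $q$, a sign $\epsilon$ and an $F$-stable maximal torus $\bT$ such that $F(t)=t^{\epsilon q}$ for all $t\in\bT$.

The element $x$ is conjugate in $\bG$ to some $t\in\bT$. Since $F(x)=x$, the element $t^{\epsilon q}$ is conjugate to $t$. Thus $x$ is conjugate to $x^{\epsilon q}$ in $\bG$, and so in $\bG^F$. If $\epsilon q\equiv3\pmod4$, we are done by Lemma \ref{tests}(b).

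Assume therefore that the $2$-part of $\epsilon q-1$ is $2^s$ with $s\ge2$. Let $2^j$ be the exponent of a Sylow $2$-subgroup of $\mathsf W$. We have $t^{\epsilon q}=t^w$ for some $w\in\mathsf W$. If $w$ has order $d$, then the order of $t$ divides $(\epsilon q)^d-1$, and the $2$-part of this number is at most $2^{s+j}$. So $S$ has exponent at most $2^{s+j}$. It remains to show that $n\ge s+j$.

Let $\Lambda$ be the coroot lattice. The Sylow $2$-subgroup of $\bT^F$ is isomorphic to $\Lambda/2^s\Lambda$ as a $\mathsf W$-module. Since $F$ acts trivially on $\mathsf W$, each $2$-element $w\in\mathsf W$ is induced by a $2$-element of $N_\bG(\bT)^F$. Suppose that
\begin{equation}\label{length}
(w-1)^i\Lambda\not\subseteq2^s\Lambda.
\end{equation}
Then $\bG^F$ has a $2$-subgroup of class at least $i+1$, by Lemma \ref{tests}(c). Hence $n\ge i$, and $n\ge i+1$ if $|Z|$ is odd. There are three possibilities.

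If $j=1$, the type is $A_2$ and $|Z|$ is odd. Let $w$ be the reflection with coroot $\alpha^\vee$. Then $(w-1)^s\Lambda=2^{s-1}\ZZ\alpha^\vee$, so \eqref{length} holds with $i=s$. Thus $n\ge s+1$.

If $j=2$, the type is $A_l$ with $3\le l\le6$. Let $w$ be a $4$-cycle. The vectors of $\Lambda$ supported on the four coordinates moved by $w$ form a pure sublattice. It is isomorphic to $R=\ZZ[X]/((X+1)(X^2+1))$, with $w$ acting as $X$. Suppose that $(X-1)^{2s}=2^sh(X)$ in $R$, and let $\zeta$ be a primitive fourth root of unity. Then $h(\zeta)=(-\zeta)^s$ and $h(-1)=2^s$. This contradicts the congruence $h(\zeta)\equiv h(-1)\pmod{1+\zeta}$. So \eqref{length} holds with $i=2s$, and $n\ge2s\ge s+2$.

If $j\ge3$, let $w$ have order $2^j$. The kernel of $w^{2^{j-1}}+1$ on $\Lambda$ is a nonzero pure sublattice. It is a torsion-free module for $\ZZ[\zeta]$, where $\zeta$ is a primitive $2^j$-th root of unity acting as $w$. In this ring $(\zeta-1)^{2^{j-1}}$ is $2$ times a unit. So \eqref{length} holds with $i=2^{j-1}s-1$, and $n\ge2^{j-1}s-1\ge s+j$.

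{\it Case 4: $G$ is sporadic or $G={}^2F_4(2)'$.}

We use the data in Proposition \ref{atlas}. For $n=2$ the assertion is Goldschmidt's theorem, stated in Section 1. So we may assume that $n\ge3$ and that $S$ has exponent $16$ or $32$.

The groups $O'N$ and ${}^2F_4(2)'$ have $2$-exponent $16$. The first contains $PSL_2(31)$, whose Sylow $2$-subgroups have class $4$. The second has a section $2^4.(5{:}4)$ with faithful action. An element $g$ of order $4$ in $5{:}4$ acts on $2^4$ as on the regular module, so $(g-1)^3\ne0$. Thus $n\ge4$ in both cases.

Each of the remaining groups has a section in which a $2$-element $g$ induces an automorphism of order $8$ on an elementary abelian $2$-group. Then $(g-1)^4=g^4-1\ne0$, and $n\ge5$ by Lemma \ref{tests}(c). As the exponent of $S$ is at most $32$, the proof is complete. \qed

%%%%%%%%%%%%%%%%%%%%
\section{Appendix}%%
%%%%%%%%%%%%%%%%%%%%

We first state the results on $p$-groups used in Sections 3, 4 and 5.

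\begin{thm}[Hall--Petrescu; {\cite[III.9.4]{hu67}}]\label{hall}
Let $q$ be a positive integer, and let $x,y,s,w$ be elements of a group.
\begin{itemize}
\item[(a)] $x^qy^q=(xy)^q\prod_{l=2}^qc_l^{\binom ql}$ for some $c_l\in\gamma_l(\langle x,y\rangle)$.
\item[(b)] $[s,w^q]=[s,w]^q\prod_{l=2}^qc_l^{\binom ql}$ for some $c_l\in\gamma_l(\langle[s,w],w\rangle)$.
\end{itemize}
\end{thm}

Part (b) is part (a) with $x=s^{-1}w^{-1}s$ and $y=w$.

\begin{thm}[{\cite[IV.5.12 and III.3.18]{hu67}}]\label{coprime}
Let $\varphi$ be an automorphism of order prime to $p$ of a finite $p$-group $P$. Then $\varphi$ is trivial provided that
\begin{itemize}
\item[(a)] $\varphi$ centralizes $\Omega(P)$, or
\item[(b)] $\varphi$ centralizes $P/\Phi(P)$.
\end{itemize}
\end{thm}

A finite $p$-group $P$ is {\it powerful} if $[P,P]\le\mho^e(P)$.

\begin{thm}[Lubotzky--Mann \cite{lm87}; {\cite[Theorem 2.7]{ddms}}]\label{powerful}
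If $P=\langle a_1,\dots,a_d\rangle$ is a powerful $p$-group, then $\mho^h(P)=\langle a_1^{p^h},\dots,a_d^{p^h}\rangle$ for all $h\ge0$.
\end{thm}

The remaining statements are needed only for Theorem \ref{simple}.

\begin{lem}\label{tests}
Let $G$ be a finite group with a Sylow $2$-subgroup $S$ of class $n$.
\begin{itemize}
\item[(a)] If $S/[S,S]$ is elementary abelian, then $S$ has exponent at most $2^n$.
\item[(b)] If $x\in G$ has order $2^r$ and is conjugate to $x^a$ with $a\equiv3\pmod4$, then $r\le n$.
\item[(c)] Suppose that in some section of $G$ a $2$-element $g$ normalizes a nontrivial abelian $2$-subgroup $A$, and that $(g-1)^i\ne0$ on $A$. Then $n\ge i+1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Each $\gamma_i(S)/\gamma_{i+1}(S)$ is a quotient of a tensor power of $S/[S,S]$, and so is elementary abelian.

(c) The $2$-group $A\langle g\rangle$ is a section of $S$, up to isomorphism, and it has a nontrivial commutator of weight $i+1$.

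(b) We may assume that $r\ge1$. Let $x^g=x^a$. Replacing $g$ by an odd power, we may assume that $g$ is a $2$-element. Since $a-1\equiv2\pmod4$, we have $(g-1)^{r-1}\ne0$ on $\langle x\rangle$. Now apply (c).
\end{proof}

\begin{thm}[Steinberg, Lang; see {\cite[Sections 14, 21, 26]{mt11}}]\label{lang}
Let $\bG$ be a simply connected simple algebraic group with a Steinberg endomorphism $F$. Two semisimple elements of $\bG^F$ which are conjugate in $\bG$ are conjugate in $\bG^F$.
\end{thm}

\begin{prop}[\cite{atlas}]\label{atlas}
Let $G$ be a sporadic simple group or ${}^2F_4(2)'$. Then the $2$-elements of $G$ have order at most $8$, except for the groups below. The last column gives a section of $G$. In each section of the form $2^d.H$, the normal subgroup $2^d$ is elementary abelian and $H$ acts faithfully on it.
$$
\begin{array}{l|c|l}
G & \text{$2$-exponent} & \text{section}\\ \hline
O'N & 16 & PSL_2(31)\\
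{}^2F_4(2)' & 16 & 2^4.(5{:}4)\\
Ru & 16 & 2^6.PSU_3(3)\\
Co_2,\ Fi_{22} & 16 & 2^{10}.M_{22}\\
Fi_{23} & 16 & 2^{11}.M_{23}\\
Co_1,\ Fi_{24}',\ J_4 & 16 & 2^{11}.M_{24}\\
B & 32 & 2^{22}.Co_2\\
M & 32 & 2^{24}.Co_1
\end{array}
$$
In the last six rows, $H$ contains an element of order $8$.
\end{prop}

\end{document}
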